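# Holomorphic Morse theory without the partial order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved the equivariant holomorphic Morse inequalities for meromorphic torus actions whose fixed components are partially ordered by the flow. We construct an instanton spectral sequence with neither hypothesis, and prove finiteness, Serre duality and a fixed-point formula for its terms. We deduce the strong Morse inequalities, for all equivariant vector bundles, under a codimension condition that allows cycles of orbits. This condition is strictly weaker than Wu's in every dimension $n\ge4$. It is necessary and sufficient for smooth complete varieties of dimension at most four with $H^1(\mathcal O)=0$. We also show that even the weak inequalities can fail on a compact complex manifold, which answers a question of Wu.

## 1. Introduction

### 1.1 Known results

Let $X$ be a connected complex manifold of dimension $n$ with an effective holomorphic $\mathbb C^*$-action, and let $E$ be an equivariant holomorphic vector bundle. Tori of higher rank are treated in §4.

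Let $X_\alpha$ be a compact fixed component. Split its normal bundle as $N_\alpha^+\oplus N_\alpha^-$ according to the sign of the weights. The *cells* $X_\alpha^+$ and $X_\alpha^-$ consist of the points $x$ such that $ux$ converges to a point of $X_\alpha$ as $u\to0$ and as $u\to\infty$, respectively. Their codimensions are $c_\alpha^\pm=\operatorname{rk}N_\alpha^\mp$, and $c_\alpha^+$ is the *index*. Put
$$M^i_\alpha(E)=H^{i-c_\alpha^+}\big(X_\alpha,\ \operatorname{Sym}(N_\alpha^{+\vee})\otimes\operatorname{Sym}(N_\alpha^-)\otimes\det N_\alpha^-\otimes E\big).\tag{1}$$
Define $\check M_\alpha^i(E)$ by exchanging $+$ and $-$.

A subscript $k$ denotes the part of weight $k$. For a graded space $H$, put $\chi_j(H)=\sum_{i\le j}(-1)^{j-i}\dim H^i$. The *strong Morse inequalities* are
$$\chi_j\big(H^*(X,E)_k\big)\le\sum_\alpha\chi_j\big(M_\alpha(E)_k\big)\quad\text{for all }k,\tag{$\mathrm M_j$}$$
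with equality for $j\ge n$. They imply the *weak* inequalities $\dim H^i(X,E)_k\le\sum_\alpha\dim M^i_\alpha(E)_k$.

For compact Kähler manifolds the inequalities are due to Witten [Wi], Mathai–Wu [MW], Wu [W1] and Wu–Zhang [WZ]. The most general result I know for manifolds is Wu's [W2, Theorems 3.7 and 3.14]. Write $\alpha\to\beta$ if a nonconstant orbit runs from $X_\alpha$ to $X_\beta$. Wu assumes that

* the fixed set is compact, all limits as $u\to0$ exist, and $X$ has a meromorphic equivariant compactification;
* the relation $\to$ has no cycles (the *partial order condition*).

He obtains a spectral sequence and the strong inequalities, both for $H^*$ and for $H^*_c$.

Later extensions treat symplectic reduction [Br], reductive groups [Te] and singular spaces [Ja]. They retain a Kähler structure or an ordered stratification. Cycles are exactly the obstruction to filtering $X$ by its cells [CS, GL].

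On a toric threefold of Jurkiewicz [Ju], which has a cycle, the strong inequalities fail [W1, Proposition 4.1]. Wu suggested that the weak ones might always hold [W1, Remarks 4.3–4.4].

### 1.2 New results

An invariant open set $V\subset X$ is a **basin** if there is an open set $G\Subset V$ such that, for each $x\in V$, we have $ux\in G$ for all small $|u|$. Its **core** $R(V)$ is the union of the orbits that are relatively compact in $V$. The empty set is a basin. So is $X$ if it is compact, whatever the action, or if it satisfies Wu's first assumption.

A **block** $B$ is a pair of basins $V'\subset V$. We put
$$B^+=V\setminus V',\qquad B^-=R(V)\setminus R(V'),\qquad F_B=\{\alpha: X_\alpha\subset B^+\}.$$
Write $H^*_Z(E)$ for cohomology with supports in a locally closed set $Z$, and put $E'=E^\vee\otimes\omega_X$.

A chain of basins $\emptyset=V_0\subset\dots\subset V_m=X$ has blocks $B_l=(V_{l-1},V_l)$. Filtering by supports gives the *instanton spectral sequence*
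$$E_1=\bigoplus_l H^*_{B_l^+}(E)_k\ \Longrightarrow\ H^*(X,E)_k .\tag{2}$$

**Theorem A.** *For every block $B$ of any holomorphic action, and all $E$ and $k$:*

1. *$H^i_{B^+}(E)_k$ is finite-dimensional, and vanishes for $i>n$;*
2. *$H^i_{B^+}(E)_k$ is dual to $H^{n-i}_{B^-}(E')_{-k}$;*
3. *$H^*_{B^+}(E)_k$ and $\bigoplus_{\alpha\in F_B}M_\alpha(E)_k$ have the same Euler characteristic.*

For $p\ge1$, say that $B^+$ is **filterable in codimension $p$** if the cells $X_\alpha^+$, $\alpha\in F_B$, are locally closed submanifolds, and there are a total order on $F_B$ and a closed analytic set $W\subset X$ of codimension $>p$ such that
$$B^+\setminus\bigcup_{\alpha\in F_B}X^+_\alpha\subset W,\qquad X_\alpha^+\cap\overline{X_\beta^+}\subset W\quad(\alpha<\beta).$$
Define the same notion for $B^-$ using the cells $X_\alpha^-$. The two orders need not be related. Filterability in codimension $0$ imposes no condition.

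The block is **balanced** if $B^+$ is filterable in codimension $p$ and $B^-$ in codimension $q$, for some $p,q$ with $p+q\ge n$.

**Theorem B (main theorem).** *Suppose $B^+$ is filterable in codimension $p$ and $B^-$ in codimension $q$. If $j<p$ or $j\ge n-q$, then*
$$\chi_j\big(H^*_{B^+}(E)_k\big)\le\sum_{\alpha\in F_B}\chi_j\big(M_\alpha(E)_k\big).$$
*If $X$ has a chain of basins with balanced blocks, then the strong Morse inequalities hold for every $E$. They also hold for $H^*_c(X,E)$, with $\check M_\alpha$ in place of $M_\alpha$.*

Under Wu's assumptions, his filtration by open unions of cells [W2, §2] is a chain of basins with $p=n$, $q=0$ and $W=\emptyset$. So Theorem B contains both of his sets of inequalities.

Now let $X$ be a smooth complete variety with an algebraic action. Its cells are locally closed affine-space bundles over the $X_\alpha$ [BB]. If $\overline{X^+_\alpha}$ meets $X_\beta^+$, there is a chain of arrows from $\alpha$ to $\beta$ [CS, Lemma 1].

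Call the strongly connected components of the relation $\to$ the **classes**. List them as $K_1,\dots,K_m$ so that no arrow goes backwards. The union $V_l$ of the plus cells of $K_1,\dots,K_l$ is open, and is therefore a basin. Its core is the union of the corresponding minus cells. Thus each class $K$ gives a block with $B^\pm=\bigcup_{\alpha\in K}X_\alpha^\pm$. Wu's condition says that all classes are singletons, and singletons are balanced.

**Corollary C.** *Let $X$ be a smooth complete variety with finitely many fixed points. Then $(\mathrm M_j)$ holds for all $E$, provided no class contains both a point of index $\le j$ and a point of index $>j$. In particular, all the inequalities hold if the index is constant along each cycle.*

A *positive divisorial cycle* is a cyclic sequence of at least two distinct cells $X_\alpha^+$ of codimension one, the closure of each meeting the next. *Negative* divisorial cycles are defined using the $X_\alpha^-$.

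**Theorem D (necessity).** *Let $X$ be a smooth complete variety with $H^1(X,\mathcal O)=0$. Then $(\mathrm M_1)$ holds for all $E$ if and only if there is no positive divisorial cycle. If $n\le4$, the following are equivalent:*

1. *every class is balanced;*
2. *the strong inequalities hold for all equivariant vector bundles;*
3. *they hold for all equivariant line bundles;*
4. *there is no divisorial cycle of either sign.*

*If $n\le3$, these are also equivalent to the partial order condition.*

**Theorem E (examples).** *There are smooth complete toric $n$-folds with $\mathbb C^*$-actions having finitely many fixed points, of each of the following kinds.*

1. *For every $n\ge4$: the partial order condition fails, but every class is balanced, so the strong inequalities hold for all $E$.*
2. *For every $n\ge3$: each class admits $p,q$ with $p+q\ge n-1$, but a line bundle violates the weak inequalities.*

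Thus the bound $p+q\ge n$ cannot be lowered. I do not know whether balance is necessary when $n\ge5$.

Basins are a form of Conley's attractor theory [Co]. The compact quotients below are known for meromorphic actions from [BBS]. The proof of Theorem A adapts Lerman's cut [Le] and its use in [DGMW]. Part 2 is an analogue of Braden's theorem [Bd], and it gives the duality anticipated in [W2, Remark 3.16].

### 1.3 Conventions

Write $\phi_t$ for the action of $e^t$, $t\in\mathbb R$.

Push the Dolbeault complex of $E$ forward to $X/S^1$. Averaging splits off its subcomplex of weight $k$. For an $S^1$-invariant locally closed set $Z$, we define $H^*_Z(E)_k$ as the hypercohomology of this subcomplex with supports in $Z/S^1$. It is a direct summand of $H^*_Z(E)$, and it satisfies excision and the usual long exact sequences. Twisting $E$ by a character reduces any statement to the case $k=0$.

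The function $\chi_j$ is *subadditive*. That is, if $0\to H_1^0\to H^0\to H_2^0\to H_1^1\to\cdots$ is exact and finite-dimensional through degree $j$, then $\chi_j(H)\le\chi_j(H_1)+\chi_j(H_2)$.

Serre duality on $X_\alpha$ gives
$$\big(M^i_\alpha(E)_k\big)^\vee\cong\check M_\alpha^{n-i}(E')_{-k}.\tag{3}$$

## 2. Proof of Theorem A

**Lemma 1.** *The core $R$ of a basin $V$ is compact. The action on $V\setminus R$ is proper, and $(V\setminus R)/\mathbb C^*$ is a compact complex orbifold.*

*Proof.* We may take $G$ to be $S^1$-invariant. By compactness there is $\tau\ge1$ such that every $x\in\overline G$ has $\phi_{-t}x\in G$ for some $t\in[1,\tau]$. Hence the compact set $A=\bigcup_{0\le t\le\tau}\phi_{-t}\overline G$ satisfies $\phi_{-t}A\subset A$ for all $t\ge0$.

A compact set $L\subset V$ is covered by finitely many sets $\phi_tG$, so $\phi_{-t}L\subset A$ for large $t$. Therefore $\bigcap_{t\ge0}\phi_{-t}A$ is the largest compact invariant subset of $V$, and it equals $R$. It also follows that $\phi_{-t}L$ lies in any given neighbourhood of $R$ for large $t$. Taking for $L$ a compact neighbourhood of $R$ shows that $R\subset\operatorname{int}A$.

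If $L,L'\subset V\setminus R$ are compact, we conclude that $\phi_tL\cap L'=\emptyset$ for large $|t|$. So the action is proper. Its stabilizers are compact complex subgroups of $\mathbb C^*$, hence finite.

Each orbit in $V\setminus R$ meets $A$ without being contained in it. It therefore meets the compact set $\partial A\subset V\setminus R$. So the quotient is compact. ∎

In particular, only finitely many fixed components meet $V$, and they are compact and contained in $V$.

We now realize the cohomology of a block as the invariant cohomology of a compact orbifold. Take $k=0$, and put $R=R(V)$, $R'=R(V')$ and $U=V\setminus R'$.

**Step 1: the orbifold.** Let $\mathbb C^*$ act on $X\times\mathbb P^1$ by $u(x,z)=(ux,uz)$. The open set
$$\mathbb V=(V\times\mathbb C)\cup(V'\times\mathbb P^1)$$
is a basin: use $(G\times\{|z|<1\})\cup(G'\times\mathbb P^1)$, where $G'$ is the set for $V'$.

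Its core is $(R\times0)\cup(R'\times\mathbb P^1)$. Indeed, this set is compact and invariant. Conversely, a point $(x,z)$ of the core has $x\in R$. If $z\ne0$, all its limit points as $u\to\infty$ lie in $V'\times\infty$, and this forces $x\in R'$.

By Lemma 1, the quotient of the complement of the core is a compact complex orbifold
$$\widehat X=Y_0\sqcup U\sqcup Y_1,\qquad Y_0=(V'\setminus R')/\mathbb C^*,\qquad Y_1=(V\setminus R)/\mathbb C^*.$$
Here $U$ is embedded by $x\mapsto[x,1]$. The sets $Y_0$ and $Y_1$ are the orbifold divisors $z=\infty$ and $z=0$, and may be empty.

The action $u[x,z]=[ux,z]=[x,u^{-1}z]$ extends the action on $U$. It fixes $Y_0$ and $Y_1$, with normal weights $+1$ and $-1$.

The open sets $L_0=Y_0\cup(V'\setminus R')$ and $L_1=Y_1\cup(V\setminus R)$ are orbifold line bundles over $Y_0$ and $Y_1$. We have
$$\widehat X=L_0\sqcup B^+\sqcup Y_1=L_1\sqcup B^-\sqcup Y_0.\tag{4}$$

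**Step 2: the bundles.** The pullback of $E$ to $X\times\mathbb P^1$ descends to an equivariant orbifold bundle $\overline E$ on $\widehat X$ that extends $E|_U$.

Let $S$ be a Stein slice with finite stabilizer $\Gamma$, so that $S/\Gamma$ is a chart of $Y_0$ or $Y_1$. Over this chart, $L_0$ or $L_1$ is $(S\times\mathbb C_w)/\Gamma$. The bundle $\overline E$ is pulled back from $S$, and $\mathbb C^*$ acts only on $w$.

The bundle $\overline{\omega_X}$ is generated there by the invariant form $ds\wedge dw/w$, where $ds$ is a volume form on $S$. Hence $\overline{\omega_X}=\omega_{\widehat X}(Y_0+Y_1)$, and
$$\overline E(-Y_0)^\vee\otimes\omega_{\widehat X}\cong\overline{E'}(-Y_1).\tag{5}$$

An invariant holomorphic function on $S\times\mathbb C$ that vanishes at $w=0$ is zero. Also, $\mathcal O(S\times\mathbb C^*)/\mathcal O(S\times\mathbb C)$ has no invariants. Both $S\times\mathbb C$ and $S\times\mathbb C^*$ are Stein. The Leray spectral sequences over $Y_0$ and $Y_1$ therefore give
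$$H^*(L_0,\overline E(-Y_0))_0=0,\qquad H^*_{Y_1}(\overline E(-Y_0))_0=0 .$$
The same argument applies to $E'$ with the two divisors exchanged. By (4) and excision,
$$H^*_{B^+}(E)_0\cong H^*(\widehat X,\overline E(-Y_0))_0,\qquad H^*_{B^-}(E')_0\cong H^*(\widehat X,\overline{E'}(-Y_1))_0.\tag{6}$$
Parts 1 and 2 now follow from (5), by finiteness and Serre duality on compact complex orbifolds [Ba].

**Step 3: the Euler characteristic.** We use the orbifold fixed-point formula ([Ve]; see [Me, §3]). It expresses the Laurent polynomial
$$\sum_i(-1)^i\operatorname{tr}\big(u\mid H^i(\widehat X,\overline E(-Y_0))\big)$$
as a sum of rational functions of $u$, one for each fixed component. Expand these functions at $u=\infty$ and take constant terms.

For $\alpha\in F_B$ the contribution is the usual Atiyah–Singer term. By Riemann–Roch on $X_\alpha$, its expansion is the alternating sum of the characters of (1).

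The contributions of $Y_0$ and $Y_1$ are integrals over their inertia orbifolds. The integrands depend on $u$ only through the respective factors
$$\frac{u^{-1}\eta}{1-u^{-1}\eta}\qquad\text{and}\qquad\frac1{1-u\eta}.$$
Here $\eta$ is the twisted Chern character of the conormal line bundle, which is a root of unity times a unipotent class. Both factors vanish at $u=\infty$. Together with (6), this proves part 3. ∎

## 3. The contribution of one cell

The next lemma is the form of [W2, Lemma 3.13] that we need. A neighbourhood of $X_\alpha$ need not be globally linear, so we claim only an inequality.

**Lemma 2.** *Suppose $X_\alpha$ is compact and $P=X_\alpha^+$ is a locally closed submanifold. Then $H^*_P(E)_k$ is finite-dimensional, and $\chi_j(H_P^*(E)_k)\le\chi_j(M_\alpha(E)_k)$ for all $j$.*

*Proof.* Take $k=0$, put $c=c_\alpha^+$, and let $\pi:P\to X_\alpha$ be the limit map.

Near a point of $X_\alpha$, linearization gives an $S^1$-equivariant holomorphic chart $\psi:S\times\Delta^+\times\Delta^-\to X$ and a frame $e_l$ of $E$ consisting of weight vectors. Here $S$ is a ball in $X_\alpha$, and $\Delta^+$ and $\Delta^-$ are polydiscs with weight coordinates $x$ and $y$. Since $\psi$ is holomorphic, it also intertwines the real flows as long as a trajectory stays in the chart.

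Thus $\pi^{-1}S$ is the increasing union of the open subsets $P_t=\phi_t\psi(S\times\Delta^+\times0)$ of $P$. Near $P_t$ we use the chart $\phi_t\psi\phi_{-t}$ and the equivariantly transported frame. For $t<t'$, these charts and frames agree near $P_t$.

The Stein cover by the sets $\{y_i\neq0\}$ shows that $H^i_{P_t}(E)=0$ for $i\ne c$. In degree $c$ it gives the convergent series in the terms
$$f\,x^ay^{-b-\mathbf 1}e_l,\qquad f\in\mathcal O(S),\quad a,b\ge0,\quad \mathbf 1=(1,\dots,1).$$
All $x_i$ and $y_i^{-1}$ have negative weight, so only finitely many of these monomials have weight zero. Hence $H^c_{P_t}(E)_0$ is independent of $t$, with the identity as restriction maps. By the Milnor exact sequence, $H^*_{\pi^{-1}S}(E)_0$ has the same description.

The Leray spectral sequence now gives $H^i_P(E)_0=H^{i-c}(X_\alpha,\mathcal M)$, where the sheaf $\mathcal M$ is given locally by these finite sums.

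Filter $\mathcal M$ first by the pole order $|b|$ along $P$, that is, by the power of the ideal of $P$ that kills a class. The leading term of a class is a section of $\operatorname{Sym}^{|b|}N_P\otimes\det N_P\otimes E|_P$. Filter next by the order of vanishing $|a|$ of this section along $X_\alpha$.

This finite filtration is independent of the chart. By the local description, its associated graded sheaf is the weight-zero part of the bundle in (1). Subadditivity finishes the proof. ∎

## 4. Proof of Theorem B and Corollary C

**Degrees $j<p$.** Replacing $W$ by $\bigcap_u uW$, we may assume that $W$ is invariant.

By Scheja's theorem [Sc], the local cohomology sheaves $\mathcal H^i_W(E)$ vanish for $i\le p$. For a locally closed set $Z\subset W$ we have $R\Gamma_Z=R\Gamma_Z\circ R\underline\Gamma_W$, so $H^i_Z(E)=0$ for $i\le p$. Consequently, for every invariant locally closed set $Z\subset X$,
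$$H^i_Z(E)_k\cong H^i_{Z\setminus W}(E)_k\qquad(i<p).\tag{7}$$

By hypothesis, the sets $\bigcup_{\beta\ge\alpha}(X_\beta^+\setminus W)$ form a filtration of $B^+\setminus W$ by closed subsets. Its strata are the sets $X_\alpha^+\setminus W$. For $j<p$, subadditivity, (7) and Lemma 2 give
$$\chi_j(H^*_{B^+}(E)_k)=\chi_j(H^*_{B^+\setminus W}(E)_k)\le\sum_\alpha\chi_j(H^*_{X_\alpha^+\setminus W}(E)_k)\le\sum_\alpha\chi_j(M_\alpha(E)_k).$$
All groups involved are finite-dimensional in degrees below $p$, by (7), Lemma 2 and induction along the filtration.

**Degrees $j\ge n-q$.** Put
$$\delta_i=\sum_{\alpha\in F_B}\dim M^i_\alpha(E)_k-\dim H^i_{B^+}(E)_k .$$
Define $\delta_i'$ in the same way from $\check M_\alpha(E')_{-k}$ and $H^*_{B^-}(E')_{-k}$.

By (3) and Theorem A(2), $\delta'_i=\delta_{n-i}$. By Theorem A(3), $\sum(-1)^i\delta_i=0$. With $j'=n-1-j$, it follows that
$$\sum_{i\le j}(-1)^{j-i}\delta_i=\sum_{i\le j'}(-1)^{j'-i}\delta'_i .\tag{8}$$
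The argument for low degrees did not use basins. It therefore applies to $B^-$ and the reversed action. It shows that the right side of (8) is nonnegative when $j'<q$, that is, when $j\ge n-q$.

**The global inequalities.** For a balanced block the two ranges cover every $j$. Subadditivity along the chain of basins gives $(\mathrm M_j)$, and Theorem A(3) gives equality for $j\ge n$.

The weight $-k$ Dolbeault complex of $E'$ is a complex of Fréchet spaces with finite-dimensional cohomology, so its differentials have closed range. Its dual is the complex of compactly supported $E$-valued currents of weight $k$. Hence $H^i_c(X,E)_k$ is dual to $H^{n-i}(X,E')_{-k}$. The inequalities for $H_c^*$ follow from (3), by the computation in (8). ∎

**Proof of Corollary C.** For a class $K$, take $W=\bigcup_{\alpha\in K}(\overline{X_\alpha^\pm}\setminus X_\alpha^\pm)$. This shows that we may always take
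$$p=\min_{\alpha\in K}c_\alpha^+,\qquad q=\min_{\alpha\in K}c_\alpha^-.\tag{9}$$
For isolated fixed points, $c_\alpha^++c_\alpha^-=n$. If all indices in $K$ exceed $j$, then $j<p$. If all are at most $j$, then $j\ge n-q$. Apply Theorem B and subadditivity. ∎

If the index is constant on such a class, then $\bigoplus_{\alpha\in K}M_\alpha(E)_k$ lies in a single degree. The inequalities force it to be isomorphic to $H^*_{B^+}(E)_k$. So when the index is constant along cycles, (2) has the same total $E_1$-term as Wu's spectral sequence.

**Tori of higher rank.** Let a torus $T$ act effectively, and let $C$ be an action chamber. Suppose that each primitive cocharacter $v\in C$ has fixed set $X^T$ and admits a chain of basins with balanced blocks. For $C$-meromorphic actions with compact fixed set, and chains of unions of cells, it suffices to check one $v$, because the cells depend only on $C$. Then $(\mathrm M_j)$ holds in each $T$-weight $\xi$.

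To see this, choose primitive $v_1,\dots,v_d\in C$ forming a real basis. Consider the weights $\eta$ that occur in $H^*(X,E)$ or in some $M_\alpha(E)$, and that satisfy $\langle\eta-\xi,v_i\rangle\ge0$ for some $i$. By the weak inequalities for the $v_i$, there are finitely many such $\eta$.

Choose a primitive $v$ in the open cone spanned by the $v_i$ with $\langle\eta-\xi,v\rangle\ne0$ for each such $\eta\ne\xi$. The spaces of $v$-weight $\langle\xi,v\rangle$ are then exactly the spaces of $T$-weight $\xi$. Now apply Theorem B to $v$.

## 5. Proof of Theorem D

**Sufficiency.** Suppose there is no positive divisorial cycle. A class with more than one element contains no open cell, since no orbit ends at a component with $N^-_\alpha=0$.

Order such a class by listing first its cells of codimension one, so that none meets the closure of a later one. List the other cells afterwards. For $\alpha<\beta$, the set $X_\alpha^+\cap\overline{X_\beta^+}$ is then empty or lies in the boundary of a cell of codimension at least two. Thus $B^+$ is filterable in codimension $2$, and $(\mathrm M_1)$ follows.

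The same argument applies to $B^-$. This proves $4\Rightarrow1$ for $n\le4$. Theorem B gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial.

**Necessity.** Let $D_1,\dots,D_l$ be the closures of the cells in a positive divisorial cycle. Put $D=\sum D_i$ and $E=\mathcal O(-D)$. We compute $M^0_\alpha(E)_0$ and $M^1_\alpha(E)_0$. Only components of index $0$ or $1$ contribute.

There is a unique component $X_0$ of index $0$. Its cell is open and disjoint from $D$. It therefore contributes $H^0(X_0,\mathcal O)=\mathbb C$ in degree $0$ and $H^1(X_0,\mathcal O)$ in degree $1$. The latter vanishes, because $X$ is birational to the product of $X_0$ with a projective space.

Let $\alpha$ have index $1$, and let $D'$ be an invariant effective divisor not containing $X_\alpha^+$. A homogeneous local equation of $D'$ restricts to a nonzero function on $X_\alpha^+$. So $\mathcal O(-D')|_{X_\alpha}$ has weight $\le0$, with equality only if $X_\alpha\not\subset D'$.

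If $\alpha$ is not in the cycle, take $D'=D$. The factor $\det N_\alpha^-$ then makes all weights in (1) negative.

If $\overline{X_\alpha^+}=D_i$, take $D'=D-D_i$. Then $\det N_\alpha^-\otimes E=\mathcal O(-D')$ on $X_\alpha$. The closed invariant set $D'$ meets $X_\alpha^+$, so it meets $X_\alpha$. Hence either all weights in (1) are negative, or the weight-zero bundle is the ideal sheaf of a nonzero effective divisor on $X_\alpha$. In both cases $M^1_\alpha(E)_0=0$.

Therefore $\sum_\alpha\chi_1(M_\alpha(E)_0)=-1$. Since $H^0(X,E)=0$, we have $\chi_1(H^*(X,E)_0)\ge0$. So $(\mathrm M_1)$ fails.

For a negative cycle, apply this to the reversed action. By (8), for the block $(\emptyset,X)$, the Serre dual line bundle violates $(\mathrm M_{n-2})$. This proves $3\Rightarrow4$.

**Dimension at most three.** Assume condition 4, and suppose that some class $K$ has more than one element. Its cells have dimension between $1$ and $n-1$. For $n\le2$ this is impossible or gives a divisorial cycle. So let $n=3$.

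Choose $K$ so that all classes strictly preceding it are singletons. Let $U$ be the union of the plus cells of those classes. It is open. Put $Z=X\setminus U$.

The set $U$ is filtered by affine-space bundles over smooth complete varieties, so $H^2_c(U,\mathbb Q)$ is pure of weight $2$ [De]. The exact sequence $H^1(X)\to H^1(Z)\to H^2_c(U)$ then shows that $W_0H^1(Z,\mathbb Q)=0$.

If $K$ has cells of codimension one, choose such a cell $X_\alpha^+$ that meets the closure of no other one in $K$. Otherwise choose any $\alpha\in K$. Let $o$ be an orbit running from some $X_\gamma$ to $X_\alpha$, with $\gamma\in K\setminus\{\alpha\}$.

Suppose a cell $X_\beta^+\subset Z$ has closure meeting $o$. Then $\beta\in K$, and this closure contains $o$ and meets $X_\alpha$. We have $\beta\ne\alpha$, because $X_\alpha^+$ is open in its closure and disjoint from $o$. By the choice of $\alpha$, the cell $X_\beta^+$ is a curve, and so $\beta=\gamma$. Hence $o\cong\mathbb C^*$ is open in $Z$.

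A shortest chain of orbits from $\alpha$ back to $\gamma$, joined by paths in the fixed components, completes $o$ to a loop in $Z$ that traverses $o$ once. So $H^1_c(o,\mathbb Q)\to H^1(Z,\mathbb Q)$ is nonzero. But $H^1_c(o,\mathbb Q)$ has weight $0$, a contradiction. Thus all classes are singletons. Conversely, singleton classes are balanced. ∎

## 6. Proof of Theorem E

### 6.1 Toric preliminaries

Let $v$ be generic for a complete simplicial fan. For each maximal cone $\sigma$, write $v=\sum c_\rho\rho$ in terms of its generators, and put $\operatorname{Neg}\sigma=\{\rho:c_\rho<0\}$. Draw an arrow out of $\sigma$ across the wall opposite $\rho$ whenever $c_\rho>0$. Equivalently, cross all walls in the direction $-v$.

Suppose the fan is smooth and $v$ is primitive. The $c_\rho$ are then the tangent weights at the fixed point of $\sigma$, and the closure of its plus cell is the toric subvariety associated with $\operatorname{Neg}\sigma$.

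*The classes are the strongly connected components of this wall graph.* Indeed, each wall arrow is an orbit. Conversely, an orbit from $\sigma$ to $\tau$ forces $\operatorname{Neg}\sigma\subset\tau$. Take $x_0$ in the relative interior of the cone on $\operatorname{Neg}\sigma$. For small $\epsilon>0$, the point $x_0+\epsilon v$ is interior to $\sigma$. For generic $x\in\tau$ close to $x_0$, the segment from $x+\epsilon v$ to $x$ gives a wall path from $\sigma$ to $\tau$.

Every fan has a smooth refinement that is projective over it and leaves its smooth cones unchanged [CLS, Theorem 11.1.9]. Perturb $v$ slightly so that it is generic for the refinement, and rescale it to be primitive.

*If all cycles of the original wall graph consist of smooth cones, then the refined graph has exactly the same cycles.* A refined cycle projects either to a nonconstant closed walk, whose cones are unchanged, or to a single cone. The second case is impossible. The subdivision of that cone carries a strictly convex piecewise linear function, whose derivative along $v$ is strictly monotone along arrows.

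### 6.2 A fourfold

Let $a_1,a_2,a_3,r$ be a basis of $\mathbb Z^4$, with subscripts read modulo $3$. Put
$$b_i=r-a_i-2a_{i+1},\qquad s=-r,\qquad v=3(a_1+a_2+a_3)-2r .$$

In $\mathbb R^4/\mathbb Rr$, form eight cones by choosing $a_i$ or $b_i$ for each $i$. The matrix with columns $-b_i$ has positive principal minors: they equal $1$, $1$ and $9$ in sizes $1$, $2$ and $3$. So these cones form a complete fan $\Sigma$ [STW]. This is the fan underlying Jurkiewicz's example.

We have the relation
$$4a_1+2b_3=a_2+b_2+r .\tag{10}$$
It shows that $\langle a_1,a_2,b_3\rangle$ and $\langle a_1,b_2,b_3\rangle$ form a convex quadrangular cone in $\Sigma$. Switch the diagonal of this cone and of its two cyclic shifts to obtain a fan $\Sigma'$.

Lift $\Sigma$ and $\Sigma'$ to $\mathbb R^4$ using the given vectors $a_i,b_i$. This gives the graphs of two piecewise linear functions. By (10), the first graph lies above the second in the direction $r$. The region between them consists of $\langle a_1,a_2,b_2,b_3\rangle$ and its two shifts.

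Join the upper graph to $r$ and the lower graph to $s$. We obtain a complete simplicial fan with $19$ maximal cones. They are the following cones and their cyclic shifts.

| row | generators | coefficients of $v$ |
|---|---|---|
| 1 | $s,a_1,a_2,a_3$ | $2,\ 3,\ 3,\ 3$ |
| 2 | $r,a_1,a_2,a_3$ | $-2,\ 3,\ 3,\ 3$ |
| 3 | $s,a_1,a_2,b_2$ | $1/2,\ 3,\ 3/2,\ -3/2$ |
| 4 | $r,a_1,a_2,b_3$ | $1,\ -3,\ 3,\ -3$ |
| 5 | $a_1,a_2,b_2,b_3$ | $1,\ 2,\ -1,\ -1$ |
| 6 | $r,a_1,b_2,b_3$ | $-2,\ 9,\ -3,\ 3$ |
| 7 | $s,a_2,b_2,b_3$ | $-1/4,\ 9/4,\ -3/4,\ -3/2$ |
| 8 | $r,b_1,b_2,b_3$ | $1,\ -1,\ -1,\ -1$ |
| 9 | $s,b_1,b_2,b_3$ | $-1,\ -1,\ -1,\ -1$ |

Row 1 has no incoming arrow, and rows 2 and 3 can be entered only from row 1. Row 9 has no outgoing arrow, and rows 7 and 8 lead only to row 9. So every cycle lies in rows 4–6.

The nine cones in these rows are smooth, by the definition of the $b_i$ and by (10). All of them have index $2$. There is a cycle, obtained by repeating
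$$\langle r,a_1,a_2,b_3\rangle\to\langle r,a_1,b_2,b_3\rangle\to\langle r,a_3,a_1,b_2\rangle$$
three times with shifted subscripts.

By §6.1, a smooth refinement gives a complete toric fourfold $X_4$ that has cycles, all of constant index $2$.

For $n>4$, take $X_4\times\mathbb P^{n-4}$ with distinct weights on the second factor. Every cycle projects to a fixed point of $\mathbb P^{n-4}$, so it again has constant index. By (9), all classes are balanced. This proves part 1.

### 6.3 Failure of the weak inequalities

Refine $\Sigma$ as in §6.1, using the image of $v$, to obtain a smooth complete threefold $Y$. The coefficients for $\Sigma$ are rows 2, 4, 6 and 8 of the table, with $r$ deleted. Only the cone $\langle b_1,b_2,b_3\rangle$ is subdivided.

There is one class with more than one element. It has six points, of indices $1$ and $2$. Let $X=Y\times\mathbb P^{n-3}$, with distinct weights on the second factor. By (9), every class of $X$ admits $p,q$ with $p+q\ge n-1$.

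Let $I=\{b_1,b_2,b_3\}$, let $D$ be the sum of the corresponding toric divisors, and put $E=\mathcal O(-D)$. In the fan of $X$, the rays in $I$ span the boundary of a triangle but not its interior. By Demazure's formula [CLS, Theorem 9.1.3], the torus-invariant part of $H^2(X,E)$ is $\widetilde H^1(S^1,\mathbb C)$. Hence
$$H^2(X,E)_0\ne0 .$$

At the fixed point of a cone $\sigma$, the largest weight in (1) is
$$\sum_{\rho\in\operatorname{Neg}\sigma}c_\rho-\sum_{\rho\in\sigma\cap I}c_\rho .$$
This is at most $0$, with equality exactly when $\operatorname{Neg}\sigma=\sigma\cap I$.

A contribution of degree $2$ and weight $0$ would therefore require, up to a shift, a cone of $Y$ with $\operatorname{Neg}\sigma=\{b_2,b_3\}$. Two cones contain the wall $\langle b_2,b_3\rangle$. The one whose third coefficient is positive is $\langle a_1,b_2,b_3\rangle$, and there the coefficient of $b_3$ is also positive. So no such cone exists, and
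$$\bigoplus_\alpha M^2_\alpha(E)_0=0 .$$
The weak inequality fails in degree $2$. This proves part 2. ∎
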